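\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dpdp}{\textsc{Directed Planar Disjoint Paths}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\RR}{\mathtt{R}}
\newcommand{\LL}{\mathtt{L}}

\title{Planar Disjoint Paths, Faces, and Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of \dpdp{} consists of a plane digraph and a list of terminal pairs, and the question is whether the pairs can be joined by vertex-disjoint directed paths.
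The problem is solvable in polynomial time when the number of pairs is fixed and, more generally, when the terminals lie on a fixed number $f$ of faces [Schrijver, SICOMP'94].
The first statement has been strengthened to fixed-parameter tractability [Cygan, Marx, Pilipczuk, Pilipczuk, FOCS'13].
We show that the second one cannot be, unless the whole W-hierarchy collapses to FPT: parameterized by $f$, the problem is W[SAT]-hard.

The problem is W[2]-hard already when all but $k$ pairs lie on the outer face and $k$ is the parameter.
Moreover, an algorithm with running time $g(f)\cdot n^{o(f)}$ would give a running time of the same form for \textsc{Dominating Set}.
Our reductions build on an idea of [W{\l}odarczyk, Zehavi, FOCS'23]: a witness is stored in the homotopy class of the solution and is inspected by cuts.
We add a memory, kept in a winding number, that lets a sequence of cuts evaluate any Boolean formula.
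\end{abstract}

\section{Introduction}

\textsc{Disjoint Paths} asks for pairwise vertex-disjoint paths joining given pairs of terminals $(s_i,t_i)$ in an $n$-vertex graph.
It is NP-hard even on planar graphs~\cite{Lynch}, and much of the work on it concerns few pairs.
On undirected graphs it is fixed-parameter tractable (FPT) in the number of pairs~\cite{GM13}, and the quantitative side of this theorem continues to improve~\cite{LMPSZ,CGKTW,COW}.
On digraphs it is NP-hard for two pairs~\cite{FHW}.

We study \dpdp, where the input is a digraph embedded in the plane.
Schrijver~\cite{Sch94} gave a polynomial-time algorithm for every fixed number of pairs.
It enumerates the possible topological types of a solution and tests each of them by a computation in a free group.
Two decades later, Cygan, Marx, Pilipczuk, and Pilipczuk~\cite{CMPP} proved that the problem is FPT in the number of pairs.

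\paragraph{1.1. Our focus: Terminals on few faces.}
Schrijver's theorem does not really need the number of pairs to be small.
It suffices that the terminals can be covered by a fixed number $f$ of faces; see~\cite{Sch94}, and~\cite{GM6,Sch91} for the undirected predecessors.
This is the natural setting of circuit layout, where a few modules carry many pins.
The degree of the polynomial grows with $f$, which raises the following question.
\begin{quote}
Is \dpdp{} FPT in the number $f$ of faces that cover the terminals?
\end{quote}
A positive answer would contain the theorem of Cygan et al.
As far as we know, neither an FPT algorithm nor any parameterized lower bound was known.

Neighboring problems suggest no particular answer.
Shortest non-crossing walks can be found in FPT time in $f$~\cite{EN}.
\textsc{Steiner Tree} and \textsc{Multiway Cut} are W[1]-hard in $f$, but both can be solved in time $g(f)\cdot n^{\Oh(\sqrt f)}$~\cite{KNL,PL}.
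For \emph{arc}-disjoint paths in planar digraphs, W[1]-hardness in the number of pairs~\cite{Chitnis} and NP-hardness for $f=1$~\cite{Schwarzler,Naves} are known.
Those proofs need paths that cross, so they do not apply to vertex-disjoint paths.

\paragraph{1.2. One face and a few further pairs: Our first main theorem.}
We answer the question in the negative.
Call a pair \emph{outer} if both its terminals lie on the outer face, and \emph{inner} otherwise.
The problem is polynomial-time solvable without inner pairs, and it is FPT in the total number of pairs.
These two tractable cases cannot be combined.

\begin{theorem}[\textbf{Main Theorem I}]\label{thm:one}
\dpdp{} is W[2]-hard when parameterized by the number of inner pairs.
More precisely, an instance of \textsc{Hitting Set} with universe size $N$ and budget $k$ can be transformed in polynomial time into an equivalent instance with at most $k$ inner pairs and $\Oh(k^2N)$ pairs in total.
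\end{theorem}

\paragraph{1.3. Two faces and a few further pairs: Our second main theorem.}
A second face with many terminals lifts the lower bound above all the classes W[$t$].

\begin{theorem}[\textbf{Main Theorem II}]\label{thm:two}
\dpdp{} is W[SAT]-hard when parameterized by $f$, even if the covering faces are given.
In particular, it is W[$t$]-hard for every $t$.
The same holds for the parameter $k$ when all but $k$ pairs have their sources on one common face and their sinks on the outer face.
\end{theorem}

Both theorems use the directions of the arcs in an essential way.
We do not settle the corresponding question for undirected graphs.

\paragraph{1.4. Implications.}
The instances in Theorem~\ref{thm:one} have $f\le 2k+1$.
Hence the square root that appears in the exponent for \textsc{Steiner Tree} and \textsc{Multiway Cut} should not be expected here.

\begin{corollary}\label{cor:exponent}
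If \dpdp{} can be solved in time $g(f)\cdot n^{o(f)}$ for a computable function $g$, then \textsc{Hitting Set} and \textsc{Dominating Set} with budget $k$ and input size $n$ can be solved in time $g'(k)\cdot n^{o(k)}$ for a computable function $g'$.
\end{corollary}

The reduction also applies to a problem with only two terminals, which on undirected graphs is solved by Menger's theorem.
Naves~\cite{Naves} proved NP-hardness of its arc-disjoint counterpart.

\begin{corollary}\label{cor:roundtrip}
Given a plane digraph, two vertices $s,t$ on its outer face, and integers $D,k$, it is NP-complete to decide whether there are $D$ paths from $s$ to $t$ and $k$ paths from $t$ to $s$, all internally vertex-disjoint.
The problem is W[2]-hard when parameterized by $k$.
\end{corollary}

\paragraph{1.5. Origins of the technique.}
W{\l}odarczyk and Zehavi~\cite{WZ} ruled out polynomial kernels for undirected \textsc{Planar Disjoint Paths}, assuming coNP $\not\subseteq$ NP/poly.
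Their reduction lets the homotopy class of the solution choose a witness, propagates this choice through the graph, and checks it with gadgets whose size is not limited by the number of terminals.
We follow this plan for a different purpose.
We also borrow their intermediate step of routing non-crossing walks in a multigraph whose vertices are later replaced by grids.

Recording a solution by words in a free group is due to Schrijver~\cite{Sch94}, and the importance of the alternation of directions along a cut is a main theme of~\cite{CMPP}.
Our first reduction passes through a common subsequence problem on binary words, a type of problem whose NP-hardness goes back to Maier~\cite{Maier}.
Our evaluation of formulas by order-preserving maps is a relative of the planar branching programs of Barrington, Lu, Miltersen, and Skyum~\cite{BLMS}.
The new elements are tests that need no terminals of their own, and the use of a winding number to carry a state from one test to the next.

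\paragraph{1.6. Organization.}
Section~\ref{sec:outline} sketches both reductions, and Section~\ref{sec:prelims} sets up the tools they share.
Theorem~\ref{thm:one} and Corollary~\ref{cor:roundtrip} are proved in Section~\ref{sec:one}, and Theorem~\ref{thm:two} in Section~\ref{sec:two}.
Section~\ref{sec:conclusion} lists open questions.

\section{Outline}\label{sec:outline}

\subsection{Hardness with one large face}

\paragraph{Wires and markers.}
Picture a long horizontal corridor.
Many paths, called \emph{wires}, run through it from left to right, and all their terminals lie on the outer face.
Another $k$ paths, called \emph{markers}, run from right to left.
The terminals of the markers lie inside the corridor, near its ends, and any number of wires can pass above each of them.
So each marker is free to choose the two consecutive wires between which it runs.
These $k$ choices form the witness.
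Paths cannot cross, so the witness is the same all along the corridor.

\paragraph{Cuts as words.}
Read a vertical cut from top to bottom, writing $\RR$ for an arc directed to the right and $\LL$ for an arc directed to the left.
The paths spell a word in the same way, with one $\LL$ per marker.
They can pass through the cut exactly when their word is a subsequence of the word of the cut.
When a marker has to wait for the next $\LL$, it wastes some letters $\RR$.
By placing the letters $\LL$ suitably, we let the total waste reveal whether the witness hits a given set.
A cut contains no terminals, so we can afford one cut for every set.

\subsection{Hardness with two large faces}

A cut reads the witness once, and the next cut knows nothing about the outcome.
To evaluate a formula we have to pass the waste on.
We give each cut a narrow \emph{bypass}, which leaves the corridor at the bottom, goes around all the sources of the wires, and returns at the top.
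Wires that no longer fit through the cut take the bypass.
They reach the next cut above all the other paths, where they act as initial waste.
The state of the computation is thus the cyclic shift of the wires, that is, the winding number of a cylindrical linkage as used in~\cite{GM6,WZ}.
The order of the sinks fixes the final state.

\section{Preliminaries}\label{sec:prelims}

We write $[p]=\{1,\dots,p\}$, and all intervals consist of integers.
Digraphs may contain pairs of opposite arcs.

\paragraph{Source problems.}
In \textsc{Hitting Set} we are given a family of subsets of $[N]$ and an integer $k$, and we ask whether at most $k$ elements meet all the sets.
It is W[2]-complete in $k$ and it contains \textsc{Dominating Set} as a special case~\cite{DF}.
In \textsc{Weighted Formula Satisfiability} we ask whether a Boolean formula, of any depth, has a satisfying assignment with exactly $k$ true variables.
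The class W[SAT] consists of the problems that have a parameterized reduction to it, and it contains every W[$t$]~\cite{ADF,DF}.

\paragraph{Words.}
We write $u\preceq w$ if the word $u$ is a subsequence of the word $w$, not necessarily contiguous.
We also use words over the generators of a free group (\emph{positive} letters) and their inverses (\emph{negative} letters).
For such words, $u=w$ means that they agree letter by letter, and $u\equiv w$ means that they represent the same group element.
A word is \emph{reduced} if no two adjacent letters are mutually inverse.
Every word can be turned into the unique equivalent reduced word by deleting letters.
Therefore
\begin{equation}\label{eq:reduce}
u\equiv w \text{ and $u$ reduced}\quad\Longrightarrow\quad u\preceq w .
\end{equation}
The \emph{shape} of a word is obtained by writing $\RR$ for each positive letter and $\LL$ for each negative one.

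\paragraph{Schemes and routings.}
A \emph{scheme} is a connected plane directed multigraph without loops, together with a list of disjoint terminal pairs, in which every terminal has degree one.
The other vertices are \emph{hubs}.
A \emph{routing} is a family of directed walks, one from each source to its sink, in which every arc is used at most once and which is non-crossing in the following sense.
At each hub, match two arcs if some walk enters the hub by the first and leaves it immediately by the second.
No two matched pairs may interleave in the cyclic order around the hub.

The next lemma is a directed version of a step in~\cite{WZ}.

\begin{lemma}\label{lem:grid}
Given a scheme, one can construct in polynomial time an instance of \dpdp{} with the same terminal pairs that is solvable if and only if the scheme has a routing.
Terminals that share a face still share a face, and terminals on the outer face stay on it.
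\end{lemma}
\begin{proof}
Replace each hub of degree $d$ by a $d\times d$ grid in which every edge is a pair of opposite arcs.
Attach the $d$ arcs of the hub, in their cyclic order, to the $d$ vertices of the first row.
The result is a plane digraph whose faces outside the grids correspond to the faces of the scheme.

Vertex-disjoint paths pass through a grid along disjoint subpaths with both ends in its first row.
By planarity the ends of two such subpaths do not interleave, so contracting the grids gives a routing.
Conversely, take a routing and a matched pair of arcs, attached in columns $a<b$.
Join them along column $a$ to row $b-a+1$, along this row, and back along column $b$.
Two pairs that do not interleave span disjoint or strictly nested intervals of columns, and in both cases the connections are disjoint.
\end{proof}

\paragraph{Pattern propagation.}
In our schemes the arcs at each hub are divided into a \emph{left list} and a \emph{right list}, both ordered from top to bottom.
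The cyclic order around the hub is the left list followed by the reversed right list.
An arc \emph{points right} at a hub if it enters through the left list or leaves through the right list, and it \emph{points left} otherwise.
Every arc between two hubs will point the same way at both ends.

Take one free generator for each terminal pair.
A \emph{labeling} assigns generators to some of the arcs so that the arc at each terminal gets the generator of its pair.
A routing defines a labeling: each used arc gets the generator of the walk that uses it.
The \emph{word} of a list of arcs is read from top to bottom.
An arc labeled $g$ contributes $g$ if it points right and $g^{-1}$ if it points left, and unlabeled arcs contribute nothing.
Thus every hub has a \emph{left word} and a \emph{right word}.

\begin{lemma}\label{lem:hub}
\begin{enumerate}[(a),nosep]
\item In the labeling defined by a routing, the left word $u$ and the right word $w$ of each hub satisfy $u\equiv w$.
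\item If some labeling satisfies $u=w$ at each hub, then the scheme has a routing.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The word $uw^{-1}$ lists the used arcs in their cyclic order, with a positive letter for each entering arc and a negative letter for each leaving arc.
The routing matches mutually inverse letters without interleaving.
A non-empty matching of this kind matches two adjacent letters.
Cancelling them and repeating gives $uw^{-1}\equiv 1$.

(b) At each hub, match the $i$-th labeled arc on the left with the $i$-th labeled arc on the right.
These pairs do not interleave, and each consists of an entering and a leaving arc with the same label.
Start at a source and follow the matchings.
No arc can repeat, so the walk ends at a sink, and the label shows that it is the correct one.
Walks from different sources have different labels and hence share no arcs.
\end{proof}

\section{Hardness with one large face}\label{sec:one}

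Throughout this section and the next one, $\ell,k,h,M$ are positive integers with $M>h$, and $D=(\ell+1)M$.
The witness will be a set $X\subseteq[\ell]$ of size $k$.
The elements of $[0,h]$ are called \emph{states}.

\subsection{Test gadget}

For $X\subseteq[\ell]$, let $\lambda_v=\LL$ if $v\in X$ and let $\lambda_v$ be empty otherwise.
For $\sigma,\sigma'\in[0,M)$ define
\[
w_X(\sigma,\sigma')=\RR^{M+\sigma}\,\lambda_1\,\RR^M\,\lambda_2\,\RR^M\cdots\RR^M\,\lambda_\ell\,\RR^{M-\sigma'},
\qquad w_X=w_X(0,0).
\]
The word $w_X$ has exactly $D$ letters $\RR$.

\begin{definition}
A \emph{test} is a sequence $\tau=(I_1,\dots,I_\ell)$ of possibly empty intervals contained in $[0,h)$.
For $v\in[\ell]$, let $\rho_v$ map a state $\sigma$ to the smallest state that is at least $\sigma$ and lies outside $I_v$.
For $X\subseteq[\ell]$, the map $\tau_X$ applies the maps $\rho_v$ with $v\in X$ in increasing order of $v$.

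For an integer $b\ge 0$, the word $T(\tau,b)$ is obtained from $\RR^{D+b}$ by inserting one $\LL$ directly after the $(vM+j)$-th letter $\RR$, for every $v\in[\ell]$ and every $j\in[0,h]\setminus I_v$.
\end{definition}

The maps $\rho_v$ are well defined because $h\notin I_v$.
Each $\tau_X$ is non-decreasing and satisfies $\tau_X(\sigma)\ge\sigma$.

\begin{lemma}\label{lem:test}
For all states $\sigma,\sigma'$ we have $w_X(\sigma,\sigma')\preceq T(\tau,b)$ if and only if $\tau_X(\sigma)\le\sigma'+b$.
\end{lemma}
\begin{proof}
Append infinitely many letters $\RR$ to $T(\tau,b)$ and number all its letters $\RR$ from $1$.
Embed $w_X(\sigma,\sigma')$ greedily, sending each letter to the earliest possible position.
The word is a subsequence of $T(\tau,b)$ if and only if the greedy embedding uses no appended letter.

Let $o_v=\tau_{X\cap[v-1]}(\sigma)$.
We claim that the $\RR$ preceding $\lambda_v$ is sent to number $vM+o_v$.
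This is clear for $v=1$.
If $v\notin X$, then $o_{v+1}=o_v$.
If $v\in X$, then $\lambda_v$ is sent to the first $\LL$ after number $vM+o_v$.
By construction this $\LL$ directly follows number $vM+\rho_v(o_v)=vM+o_{v+1}$.
In both cases the next block of letters $\RR$ is sent to consecutive numbers starting from $vM+o_{v+1}+1$, which proves the claim.

The last block has length $M-\sigma'>0$, so it ends at number $D-\sigma'+\tau_X(\sigma)$.
This is at most $D+b$ exactly when $\tau_X(\sigma)\le\sigma'+b$.
\end{proof}

\subsection{The corridor}

Let $W$ be a word over $\{\RR,\LL\}$.
A \emph{$W$-bunch} from a hub to the next hub on its right consists of $|W|$ parallel arcs.
The $i$-th arc from the top points right if the $i$-th letter of $W$ is $\RR$, and it points left otherwise.
A word over the generators can be the word of this bunch in a labeling if and only if its shape is a subsequence of $W$.
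A \emph{free bunch} is an $(\RR\LL)^{D+k}$-bunch.
It can carry every word of length at most $D+k$.

\begin{definition}[Corridor]
For non-empty words $W_1,\dots,W_r$, the \emph{corridor} is the scheme with hubs
\[
A_0,A_1,\dots,A_k,\quad H_0,H_1,\dots,H_r=B_0,\quad B_1,\dots,B_k,
\]
placed from left to right, \emph{wire pairs} $(s_d,t_d)$ for $d\in[D]$, and \emph{marker pairs} $(s'_j,t'_j)$ for $j\in[k]$.
It has the following arcs.
\begin{enumerate}[nosep]
\item The left list of $A_0$ consists of arcs from $s_1,\dots,s_D$, in this order.
The right list of $B_k$ consists of arcs to $t_1,\dots,t_D$, in this order.
\item For $j\in[k]$, two free bunches join $A_{j-1}$ to $A_j$.
Between them lies $t'_j$, with an arc from $A_j$.
\item For $j\in[k]$, two free bunches join $B_{j-1}$ to $B_j$.
Between them lies $s'_j$, with an arc to $B_{j-1}$.
\item A $w_{[\ell]}$-bunch, called the \emph{format bunch}, joins $A_k$ to $H_0$.
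\item For $i\in[r]$, a $W_i$-bunch, called the $i$-th \emph{main bunch}, joins $H_{i-1}$ to $H_i$.
\end{enumerate}
\end{definition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
 hub/.style={draw,fill=white,rounded corners,minimum height=1.2cm,minimum width=.76cm},
 bunch/.style={double,double distance=2pt}]
\foreach \y in {-.4,.4}{\draw[bunch] (0,\y)--(2,\y); \draw[bunch] (8.8,\y)--(10.8,\y);}
\draw[bunch] (2,0)--(8.8,0);
\node at (3,.3) {\small $w_{[\ell]}$};
\node at (4.9,.3) {\small $W_1$};
\node at (7.3,.3) {\small $W_2$};
\foreach \x/\name in {0/A_0,2/A_1,4/H_0,6.4/H_1,8.8/H_2,10.8/B_1}
  \node[hub] at (\x,0) {$\name$};
\foreach \y in {-.3,0,.3}{\draw[->] (-.9,\y)--(-.4,\y); \draw[->] (11.2,\y)--(11.7,\y);}
\node at (-1.25,0) {\small $s_d$};
\node at (12,0) {\small $t_d$};
\draw[->] (1.6,0)--(1.1,0); \node at (.85,0) {\small $t'_1$};
\draw[->] (9.7,0)--(9.2,0); \node at (9.95,0) {\small $s'_1$};
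\draw[->,dashed,thick,rounded corners]
 (4.4,-.4)--(4.9,-.4)--(4.9,-1)--(-1.9,-1)--(-1.9,1)--(5.5,1)--(5.5,.4)--(6,.4);
\draw[->,dashed,thick,rounded corners]
 (6.8,-.4)--(7.3,-.4)--(7.3,-1.35)--(-2.25,-1.35)--(-2.25,1.35)--(7.9,1.35)--(7.9,.4)--(8.4,.4);
\end{tikzpicture}
\caption{A corridor with $k=1$ and $r=2$. Double lines are bunches. The dashed bypasses are added only in Section~\ref{sec:two}.}
\label{fig:corridor}
\end{figure}

See Figure~\ref{fig:corridor}.
All wire pairs are outer.
We denote the generators of the wire pairs by $x_1,\dots,x_D$ and those of the marker pairs by $y_1,\dots,y_k$.
Let $\pi$ delete all letters $y_j^{\pm1}$ from a word; it respects $\equiv$.
A \emph{pattern for $X$} is a word of shape $w_X$ obtained from $x_1x_2\cdots x_D$ by inserting each of $y_1^{-1},\dots,y_k^{-1}$ once.
A pattern for $X$ exists exactly when $|X|=k$.
No generator occurs twice in a pattern, so a pattern and all its cyclic shifts are reduced.

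The next lemma describes the two ends of the corridor.
We state it for an arbitrary order of the sinks.
It does not depend on the arcs among $H_0,\dots,H_r$, which will change in Section~\ref{sec:two}.

\begin{lemma}\label{lem:ends}
Let the sinks of the wires be attached to $B_k$ in the order $t_{d_1},\dots,t_{d_D}$, and let $z=x_{d_1}\cdots x_{d_D}$.
\begin{enumerate}[(a),nosep]
\item In every routing, the word of the format bunch is a pattern, and the left word $u'$ of $H_r$ satisfies $\pi(u')\equiv z$.
\item Let $u$ be a pattern, and let $u'$ be obtained from $z$ by inserting each $y_j^{-1}$ once.
Then the arcs in items 1--4 can be labeled so that $H_0$ has left word $u$, $H_r$ has right word $u'$, and the left and right words are equal at each of $A_0,\dots,A_k,B_1,\dots,B_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The left word of $A_0$ is $x_1\cdots x_D$.
The left word of $A_j$ is the right word of $A_{j-1}$ with $y_j^{-1}$ inserted.
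By Lemma~\ref{lem:hub}(a), the word $u$ of the format bunch therefore satisfies $\pi(u)\equiv x_1\cdots x_D$, and every $y_j$ has exponent sum $-1$ in $u$.

In particular, every $x_d$ has exponent sum $1$, so it occurs in $u$ as a positive letter.
Only $D$ arcs of the format bunch point right.
Hence the positive letters of $u$ are exactly $x_1,\dots,x_D$, once each.
The exponent sums now show that the negative letters are exactly $y_1^{-1},\dots,y_k^{-1}$, once each.
Since $\pi(u)$ is positive, it equals $x_1\cdots x_D$.
Finally, the shape of $u$ is a subsequence of $w_{[\ell]}$ that keeps every $\RR$, so it is $w_X$ for some $X$.

At the other end, the right word of $B_k$ is $z$, and the right word of $B_{j-1}$ is the left word of $B_j$ with $y_j^{-1}$ inserted.
Lemma~\ref{lem:hub}(a) gives $\pi(u')\equiv z$.

(b) Let $u^j$ be $u$ without the letters $y_{j+1}^{-1},\dots,y_k^{-1}$.
Write $u^j=\alpha\, y_j^{-1}\beta$, and put $\alpha$ on the upper and $\beta$ on the lower free bunch between $A_{j-1}$ and $A_j$.
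Put $u$ on the format bunch.
Then both words of $A_j$ equal $u^j$ for all $j\in[0,k]$.
The other end is symmetric: both words of $B_j$ are $u'$ without $y_1^{-1},\dots,y_j^{-1}$.
\end{proof}

\begin{proposition}\label{prop:corridor}
The corridor for $W_1,\dots,W_r$ has a routing if and only if some $X\subseteq[\ell]$ of size $k$ satisfies $w_X\preceq W_i$ for all $i\in[r]$.
\end{proposition}
\begin{proof}
In a routing, the word $u$ of the format bunch is a pattern for some $X$, by Lemma~\ref{lem:ends}(a).
By Lemma~\ref{lem:hub}(a), the word $\alpha_i$ of the $i$-th main bunch satisfies $\alpha_i\equiv u$.
Then $u\preceq\alpha_i$ by~\eqref{eq:reduce}, and taking shapes gives $w_X\preceq W_i$.
Conversely, given $X$, put a pattern $u$ for $X$ on every main bunch, and apply Lemma~\ref{lem:ends}(b) with $u'=u$ and then Lemma~\ref{lem:hub}(b).
\end{proof}

\subsection{From a hitting set to disjoint paths}

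\begin{proof}[Proof of Theorem~\ref{thm:one}]
We may assume that $N,k\ge1$ and that the family is non-empty.
Let $\ell=kN$, $h=\max(k,2)$, and $M=h+1$.
Identify $(j,e)\in[k]\times[N]$ with $(j-1)N+e\in[\ell]$, and call $\{j\}\times[N]$ the $j$-th \emph{block}.
Build a corridor from the following words, where all unspecified intervals are empty.
\begin{enumerate}[(i)]
\item For all $v<v'$ in a common block, take $T(\tau,1)$ with $I_v=\{0\}$ and $I_{v'}=\{1\}$.
\item For each set $S$ of the family, take $T(\tau,k-1)$ with $I_{(j,e)}=\{j-1\}$ for all $j\in[k]$ and $e\notin S$.
\end{enumerate}
By Lemma~\ref{lem:test}, $w_X\preceq T(\tau,b)$ if and only if $\tau_X(0)\le b$.
For a word of type (i) this fails exactly when $v,v'\in X$.
So a set $X$ of size $k$ passes all words of type (i) if and only if $X=\{(1,e_1),\dots,(k,e_k)\}$ for some $e_1,\dots,e_k\in[N]$.

Consider such a set $X$ and a word of type (ii).
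The element $(j,e_j)$ raises the state from $j-1$ to $j$ if $e_j\notin S$, and it has no other effect.
Thus $\tau_X(0)=k$ if no $e_j$ lies in $S$, and $\tau_X(0)<k$ otherwise.
By Proposition~\ref{prop:corridor}, the corridor has a routing if and only if there is a hitting set of size at most $k$.

The corridor has polynomial size and $D+k=\Oh(k^2N)$ pairs, of which only the $k$ marker pairs can be inner.
Lemma~\ref{lem:grid} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:roundtrip}]
Keep only the format bunch and the main bunches of the corridor above.
Let $s=A_k$ and $t=H_r$, and replace $H_0,\dots,H_{r-1}$ by grids as in Lemma~\ref{lem:grid}.
A hitting set gives the required paths as before.

Conversely, given the paths, assign a generator to each.
The format bunch is a cut between $s$ and $t$.
In its word $u$, the $D$ paths from $s$ to $t$ therefore have exponent sum $1$, and the other $k$ paths have exponent sum $-1$.
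By the count in the proof of Lemma~\ref{lem:ends}(a), each generator occurs exactly once in $u$, and $u$ has shape $w_X$ with $|X|=k$.
Lemma~\ref{lem:hub}(a) applies at $H_0,\dots,H_{r-1}$, so~\eqref{eq:reduce} gives $w_X\preceq W_i$ for all $i$.
Hence $X$ encodes a hitting set.
Membership in NP is clear.
\end{proof}

\section{Hardness with two large faces}\label{sec:two}

We first express a formula as a composition of tests.
Then we modify the corridor so that it composes its tests.

\subsection{From a formula to a sequence of tests}

An \emph{antimonotone formula} over $[\ell]$ is built from atoms ``$v\notin X$'', for $v\in[\ell]$, by binary conjunctions and disjunctions.
It is known that such formulas suffice for W[SAT]-hardness~\cite{ADF}.
We include the short argument.

\begin{lemma}\label{lem:antimonotone}
Given a Boolean formula $\psi$ on $N\ge2$ variables and $k\in[N]$, one can construct in polynomial time an antimonotone formula that is satisfied by a set of size $k$ if and only if $\psi$ has a satisfying assignment with exactly $k$ true variables.
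\end{lemma}
\begin{proof}
Identify $[\ell]$ with $[k]\times[N]$.
Push all negations in $\psi$ to the variables.
Replace the positive and the negative literal of the $e$-th variable by, respectively,
\[
\bigvee_{j\in[k]}\ \bigwedge_{e'\ne e}(j,e')\notin X
\qquad\text{and}\qquad
\bigwedge_{j\in[k]}(j,e)\notin X .
\]
Take the conjunction of the result with the clauses $(v\notin X)\vee(v'\notin X)$ for all distinct $v,v'$ that agree in one coordinate.
A set of size $k$ satisfies these clauses if and only if it is $\{(1,e_1),\dots,(k,e_k)\}$ with distinct $e_1,\dots,e_k$.
For such a set, the two displayed formulas say that $e$ does, or does not, belong to $\{e_1,\dots,e_k\}$.
\end{proof}

A \emph{program} is a sequence $P=(\tau^1,\dots,\tau^r)$ of tests, and we put $P_X=\tau^r_X\circ\dots\circ\tau^1_X$.

\begin{lemma}\label{lem:program}
Given an antimonotone formula $\varphi$ with $m$ atoms, one can construct in polynomial time an integer $h\in[m]$ and a program $P$ with states $[0,h]$ and at most $3m$ tests such that, for every non-empty $X$,
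\[
P_X(0)<h\quad\Longleftrightarrow\quad X\text{ satisfies }\varphi .
\]
\end{lemma}
\begin{proof}
For $p\le q$, let $\mathsf{Jump}(p,q)$ be the test in which all intervals equal $[p,q)$.
For non-empty $X$ it sends the states in $[p,q)$ to $q$ and fixes the others.

By induction on $\varphi$ we define an integer $d(\varphi)\ge1$ and, for each $a\ge0$, a program $P[\varphi,a]$.
With $b=a+d(\varphi)$, it has two properties.
\begin{enumerate}[(P1),nosep]
\item All its intervals lie in $[a,b)$. Hence it maps $[a,b]$ into itself and fixes all states outside $[a,b)$.
\item For non-empty $X$, it sends $a$ to $b$ if and only if $X$ does not satisfy $\varphi$.
\end{enumerate}

\emph{Atom.}
For ``$v\notin X$'', let $d(\varphi)=1$ and use one test, whose only non-empty interval is $I_v=\{a\}$.

\emph{Disjunction.}
For $\varphi=\varphi_1\vee\varphi_2$, let $d(\varphi)=d(\varphi_1)+d(\varphi_2)$ and $c=a+d(\varphi_1)$.
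Run $P[\varphi_1,a]$ and then $P[\varphi_2,c]$.
If $\varphi_1$ holds, the first program sends $a$ to a state below $c$, which the second one fixes.
Otherwise it sends $a$ to $c$, and the second program sends $c$ to $b$ if and only if $\varphi_2$ fails.

\emph{Conjunction.}
For $\varphi=\varphi_1\wedge\varphi_2$, let $d(\varphi)=d(\varphi_1)+d(\varphi_2)-1$ and $c=a+d(\varphi_1)$, so that $c\le b$.
Run
\[
P[\varphi_1,a],\qquad \mathsf{Jump}(c,b),\qquad \mathsf{Jump}(a,c-1),\qquad P[\varphi_2,c-1].
\]
If $\varphi_1$ fails, the state moves from $a$ to $c$, then to $b$, and stays there.
If $\varphi_1$ holds, the state is in $[a,c)$ after the first program and equals $c-1$ after the two jumps.
The last program sends it to $c-1+d(\varphi_2)=b$ if and only if $\varphi_2$ fails.

Property (P1) is immediate in all three cases.
We have $d(\varphi)\le m$, and we use one test per atom and two more per conjunction.
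It remains to take $h=d(\varphi)$ and $P=P[\varphi,0]$.
\end{proof}

\subsection{Implementing memory}

\begin{definition}[Twisted corridor]
Let $P=(\tau^1,\dots,\tau^r)$ be a program with states $[0,h]$, and let $M=(r+2)h+1$.
The \emph{twisted corridor} for $P$ is obtained from the corridor for the words $W_i=T(\tau^i,0)$ by two changes.
\begin{enumerate}[nosep]
\item For each $i\in[r]$, add a \emph{bypass} of $h$ parallel arcs from $H_{i-1}$ to $H_i$.
They are placed at the bottom of the right list of $H_{i-1}$ and, in the same order, at the top of the left list of $H_i$.
\item In the right list of $B_k$, move the last $h-1$ sinks to the top, keeping their order.
\end{enumerate}
\end{definition}

This is again a plane scheme (see Figure~\ref{fig:corridor}).
Draw the $i$-th bypass as a band of parallel curves that leaves $H_{i-1}$ below the main bunch, runs left below the corridor, passes around the sources, and returns above the corridor to $H_i$.
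Each band is drawn outside the previous ones.
A band heads right at both of its ends, so the top-to-bottom order of its arcs is the same at both ends.
The sources of the wires share a face, and their sinks lie on the outer face.

\begin{proposition}\label{prop:twisted}
The twisted corridor for $P$ has a routing if and only if some $X\subseteq[\ell]$ of size $k$ satisfies $P_X(0)<h$.
\end{proposition}
\begin{proof}
For a word $u$, let $\mathsf{rot}(u,\sigma)$ be obtained by moving its last $\sigma$ letters to the front.
The word $z$ of Lemma~\ref{lem:ends} is now $\mathsf{rot}(x_1\cdots x_D,h-1)$.
In a labeling, let $\alpha_i$ be the word of the $i$-th main bunch and $\beta_i$ the word of the $i$-th bypass.
Then $\beta_i$ is positive and has length at most $h$.
The right word of $H_{i-1}$ is $\alpha_i\beta_i$, and the left word of $H_i$ is $\beta_i\alpha_i$.

\medskip\noindent\emph{From a set to a routing.}
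Suppose that $|X|=k$ and $P_X(0)<h$.
Put $\sigma_0=0$, $\sigma_i=\tau^i_X(\sigma_{i-1})$ for $0<i<r$, and $\sigma_r=h-1$.
For every $i\in[r]$ we have
\[
\sigma_{i-1}\le\tau^i_X(\sigma_{i-1})\le\sigma_i<h .
\]
Let $u$ be a pattern for $X$.
Write $\mathsf{rot}(u,\sigma_{i-1})=\alpha_i\beta_i$ with $|\beta_i|=\sigma_i-\sigma_{i-1}$, so that $\beta_i\alpha_i=\mathsf{rot}(u,\sigma_i)$.
The last $M$ letters of $u$ are positive, so $\beta_i$ is positive and fits on the bypass.
The shape of $\alpha_i$ is $w_X(\sigma_{i-1},\sigma_i)$, so $\alpha_i$ fits on the main bunch by Lemma~\ref{lem:test}.
Finally, $u'=\mathsf{rot}(u,h-1)$ satisfies $\pi(u')=z$.
Lemma~\ref{lem:ends}(b) completes the labeling, and Lemma~\ref{lem:hub}(b) gives a routing.

\medskip\noindent\emph{From a routing to a set.}
Consider any routing.
By Lemma~\ref{lem:ends}(a), the word $u$ of the format bunch is a pattern for some set $X$ of size $k$.
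Put $\sigma_i=|\beta_1|+\dots+|\beta_i|$, so that $0=\sigma_0\le\sigma_1\le\dots\le\sigma_r\le rh$.
We show by induction on $i$ that the left word of $H_i$ is equivalent to $\mathsf{rot}(u,\sigma_i)$ and that, for $i\ge1$,
\begin{equation}\label{eq:step}
w_X(\sigma_{i-1},\sigma_i)\preceq W_i .
\end{equation}

The left word of $H_0$ is $u$.
Let $i\ge1$ and $\widehat u=\mathsf{rot}(u,\sigma_{i-1})$.
This word is reduced, and it ends with at least $M-rh>h$ positive letters.
By induction and Lemma~\ref{lem:hub}(a) at $H_{i-1}$, we have $\alpha_i\equiv\widehat u\,\beta_i^{-1}$.

We claim that $\beta_i$ is a suffix of $\widehat u$.
The reduced form of $\widehat u\,\beta_i^{-1}$ is obtained by cancelling the longest common suffix of $\widehat u$ and $\beta_i$.
If this suffix is not all of $\beta_i$, then the reduced form ends with a negative letter that is preceded by at least $D-h$ positive letters.
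By~\eqref{eq:reduce}, the word $W_i$ then has an $\LL$ preceded by at least $D-h$ letters $\RR$.
But every $\LL$ in $W_i$ is preceded by at most $\ell M+h=D-M+h$ of them, and $M>2h$.
This proves the claim.

So $\widehat u=\gamma\beta_i$ for a reduced word $\gamma\equiv\alpha_i$ of shape $w_X(\sigma_{i-1},\sigma_i)$.
Now~\eqref{eq:reduce} gives~\eqref{eq:step}.
The left word of $H_i$ is $\beta_i\alpha_i\equiv\beta_i\gamma=\mathsf{rot}(u,\sigma_i)$, which completes the induction.

Since $\sigma_r<M$, we have $\pi(\mathsf{rot}(u,\sigma_r))=\mathsf{rot}(x_1\cdots x_D,\sigma_r)$.
By Lemma~\ref{lem:ends}(a) this word is equivalent to $z$.
Both words are positive, so they are equal, and $\sigma_r=h-1$.
In particular, all $\sigma_i$ are states.
Lemma~\ref{lem:test} turns~\eqref{eq:step} into $\tau^i_X(\sigma_{i-1})\le\sigma_i$.
The maps $\tau^i_X$ are non-decreasing, so $P_X(0)\le\sigma_r<h$.
\end{proof}

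\subsection{From a formula to disjoint paths}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take an instance $(\psi,k)$ of \textsc{Weighted Formula Satisfiability} with $N$ variables.
We may assume that $N\ge2$ and $k\in[N]$, as the other instances are trivial.
Lemmas~\ref{lem:antimonotone} and~\ref{lem:program} give a program $P$ such that the instance is positive if and only if $P_X(0)<h$ for some set $X$ of size $k$.
By Proposition~\ref{prop:twisted} this holds if and only if the twisted corridor for $P$ has a routing.

The numbers $\ell,h,r,M,D$ are polynomial in the input size.
Hence Lemma~\ref{lem:grid} produces an equivalent instance of \dpdp{} in polynomial time.
All pairs except the $k$ marker pairs have their sources on one face and their sinks on the outer face.
These two faces, together with one face for each marker terminal, cover all terminals.
Thus $f\le2k+2$.
\end{proof}

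\section{Conclusion}\label{sec:conclusion}

Schrijver's algorithm for digraphs with terminals on few faces has no FPT counterpart unless $\mathrm{FPT}=\mathrm{W[SAT]}$.
Several related questions remain.
\begin{itemize}
\item Is undirected \textsc{Planar Disjoint Paths} FPT in $f$?
An undirected bunch only counts the paths that pass through it, so our tests have no direct analogue.
\item What happens on acyclic planar digraphs?
The alternating directions in our bunches create directed cycles.
\item Is \dpdp{} parameterized by $f$ contained in W[SAT]?
Is it hard for W[3] or higher classes when parameterized by the number of inner pairs?
\end{itemize}

\end{document}
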